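\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\z}{{\bar z}}
\newcommand{\p}{{\bar p}}
\newcommand{\td}{{\bar t}}
\newcommand{\D}{{\bar D}}
\newcommand{\uz}{{\underline z}}
\newcommand{\uw}{{\underline w}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\hY}{\hat Y}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GCor}{\mathrm{GCor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
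Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Coherent states, full vertex algebra and\\[2mm]
current-current deformation}
\par\bigskip\bigskip
{\large Abstract}
\end{center}
\medskip

We give a short proof of Moriwaki's theorem that full vertex algebras with a
Heisenberg subalgebra are equivalent to generalized full vertex algebras with a
charge structure, and that their current-current deformations are classified
by a double coset space.

The proof rests on one closed formula for the vertex operator on coherent
states. Under this formula, each axiom of a full vertex algebra is equivalent
to the corresponding axiom of its vacuum space, so that both directions of the
theorem are proved at once.

\vspace{8mm}
\begin{center}{\large\bf Introduction}\end{center}
\medskip

Most deformations of a quantum field theory are known only as power series in
a coupling constant. An exception is the deformation of a two-dimensional
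conformal field theory by products of commuting chiral and anti-chiral
currents \cite{CS}. F\"orste and Roggenkamp argued that it rotates the charges
of the states and changes nothing else \cite{FR}. Moriwaki turned this picture
into a theorem on full vertex algebras \cite{M1}.

This paper has three aims:
\begin{enumerate}
\item to express the whole vertex operator, by a single formula, in terms of
the vacuum space of the currents;
\item to read off from this formula that the axioms on the two sides are
equivalent;
\item to deduce the main theorem of \cite{M1}, in the generality in which it
is stated there.
\end{enumerate}

\medskip
\begin{center}{0.1. \bf Main results}\end{center}

Let $H$ be a finite-dimensional real vector space with a non-degenerate
symmetric bilinear form, and $P(H)$ the set of its orthogonal projections. An
element $p\in P(H)$, called a \emph{charge structure}, divides $H$ into chiral
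currents $H_l=\mathrm{im}\,p$ and anti-chiral currents $H_r=\ker p$. These
generate a Heisenberg full vertex algebra $M_{H,p}$. A \emph{full $\cH$-vertex
algebra} $(F,H,p)$ is, roughly, a full vertex algebra which contains
$M_{H,p}$. Its \emph{vacuum space} $\Om_{F,H}$ consists of the vectors killed
by the positive modes of the currents. A \emph{generalized full vertex
algebra} is an $H$-graded variant of a full vertex algebra, whose correlation
functions have a monodromy prescribed by the grading. Precise definitions are
in Section \ref{sec_def}.

\begin{thm}[{\cite[Theorems 4.14, 5.3, 5.8 and 6.5]{M1}}]\label{main}
\leavevmode
\begin{enumerate}
\item The vacuum space $\Om_{F,H}$ of a full $\cH$-vertex algebra $(F,H,p)$ is
a generalized full vertex algebra.
\item If $(\Om,H)$ is a generalized full vertex algebra and $p\in P(H)$, then
$F_{\Om,p}=M_{H,p}\otimes\Om$ is a full $\cH$-vertex algebra.
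\item These two constructions are mutually quasi-inverse equivalences between
the category of full $\cH$-vertex algebras and the category of generalized
full vertex algebras with a charge structure.
\item Let $(F,H,p)$ be a full $\cH$-vertex algebra, $\Om=\Om_{F,H}$, and
$D_{F,H}$ the image of $\mathrm{Aut}(\Om,H)$ in $O(H)$. For $p',p''\in P(H)$,
the full $\cH$-vertex algebras $F_{\Om,p'}$ and $F_{\Om,p''}$ are isomorphic
if and only if $p'$ and $p''$ are conjugate under $D_{F,H}$. The isomorphism
classes in the current-current deformation
$\{F_{\Om,\si p\si^{-1}}\}_{\si\in O(H)}$ of $F$ are in bijection with
\[
D_{F,H}\backslash O(H)/\bigl(O(H_l)\times O(H_r)\bigr).
\]
\end{enumerate}
\end{thm}

We assume no unitarity, no energy-momentum tensor and no finiteness of the
dimensions of the weight spaces. When energy-momentum tensors exist, those of
the two sides correspond to each other (Proposition \ref{conformal}).

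\medskip
\begin{center}{0.2. \bf Idea of the proof}\end{center}

In \cite{M1}, parts (1) and (2) are proved separately. Both depend on a
criterion which derives associativity from locality by way of translation
operators and skew-symmetry \cite[Proposition 4.8]{M1}. For (1), the
translation operators of the vacuum space are built by the Sugawara
construction \cite[Lemma 5.2]{M1}. For (2), one constructs a generalized
lattice algebra by adapting an argument of \cite{M2}
\cite[Proposition 4.10]{M1}, forms a tensor product
\cite[Proposition 4.12]{M1}, and passes to a subalgebra.

Our proof of Theorem \ref{main} needs none of these steps. Let $E(\xi)$ be the
generating function of the monomial basis of $M_{H,p}$, a \emph{coherent
state}. Given a vertex operator $\hY$ on $\Om$, we set
\[
Y(E(\xi)\otimes a,\uz)\,E(\eta)\otimes b
=K(\xi,\eta;\uz)\,E(T_z\xi+\eta)\otimes\hY(a,\uz)b,
\]
where $T_z$ is a linear change of the parameters and $K$ is an explicit
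scalar. The right-hand side is again a coherent state. Hence all three
compositions of two vertex operators are computed by substitution, for all
states at once. They differ from the three series in the axiom for $\hY$ by
one and the same elementary function, which is invertible for vacuum vectors.
Thus $Y$ satisfies the axioms if and only if $\hY$ does. It remains to see
that every full $\cH$-vertex algebra obeys the formula, and this follows by
exponentiating the Ward identities of the currents.

\medskip
\begin{center}{0.3. \bf Relation to earlier work}\end{center}

The theorem and the notions in it are due to Moriwaki. The operators $\hY$ go
back to the $Z$-operators of Lepowsky and Wilson \cite{LW}. In the chiral
case, part (1) was proved by Dong and Lepowsky for lattice and affine algebras
\cite{DL}, and by Li for general vertex operator algebras \cite{Li}. For the
generalized vertex algebra formed by the Fock modules, see \cite{DL,BK,TZ}.

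Closed formulas for free fields are also classical. The scalar $K$ is a
non-chiral version of the bicharacter from which Borcherds constructs lattice
vertex algebras \cite{B} (see also \cite{AB}, and \cite{FL} for non-integral
lattices), evaluated on group-like elements. In physics, such generating
functions are known as three-Reggeon vertices \cite{Sc,DS}. Two ingredients
below already occur in \cite{M1}: the contour argument of Lemma \ref{ward},
and the special case of \eqref{eq_three} for products of vacuum vectors, which
appears in the proof of \cite[Theorem 5.3]{M1}. What we add is the use of the
closed formula, in all three channels and in both directions, in place of the
steps listed in Section 0.2.

No result of \cite{M1,M2} is used. Besides elementary complex analysis, the
proof of Theorem \ref{main} quotes only the Stone--von Neumann theorem for
Heisenberg Lie algebras, on which \cite{M1} relies as well.

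\medskip
\begin{center}{\bf Outline.}\end{center}

Section \ref{sec_def} recalls the definitions and proves the Ward identities.
In Section \ref{sec_coh}, we introduce the formula and compare the axioms. In
Section \ref{sec_cat}, we show that the formula always holds and obtain the
equivalence. Section \ref{sec_deform} treats the double coset and the
energy-momentum tensors.

\section{Full vertex algebra and generalized full vertex algebra}\label{sec_def}

In this section, we recall the setting of \cite{M1}.

\subsection{Correlation functions}
For $d=(t,\td)\in\R^2$, we write $\uz^d=z^t\z^{\td}$. Set
$\Lambda=\{(t,\td)\mid t-\td\in\Z\}$. If $d\in\Lambda$, then $\uz^d$ is a
single-valued function on $\C^\times$, and $(-\uz)^d=(-1)^{t-\td}\uz^d$. A
subset of $\R^2$ is \emph{bounded below} if both of its coordinates are. A
formal binomial $(z\pm w)^r$ is expanded in non-negative powers of its second
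variable, and a substitution for $z$ always includes the conjugate
substitution for $\z$.

For a complex vector space $W$, let $W((\uz))$ be the space of series
$\sum_{d\in\Lambda}w_d\uz^d$ whose support is bounded below and meets each
half-plane $t+\td\leq N$ in a finite set. Let $F_{0,1,\infty}$ be the space of
real analytic functions on $\C P^1\setminus\{0,1,\infty\}$ which, near each of
the three points, are given in a holomorphic local coordinate $w$ by an
absolutely convergent series in $\C((\uw))$. This series is unique, because
its terms of least $t+\td$ give the leading asymptotics and are distinguished
by their dependence on $\arg w$.

Put $z_0=z_1-z_2$. Let $\GCor_2$ be the span of the functions
$\mu=\uz_1^{d}f(z_2/z_1)$ on $\{z_0z_1z_2\neq0\}\subset\C^2$, where
$d\in\Lambda$ and $f\in F_{0,1,\infty}$. We expand $f$ at $0,1,\infty$ in the
coordinates $z_2/z_1$, $z_0/z_2$, $z_1/z_2$, writing $z_1=z_2+z_0$ in the
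second case. This gives three series
\[
\mu|_{|z_1|>|z_2|},\qquad \mu|_{|z_2|>|z_0|},\qquad \mu|_{|z_2|>|z_1|},
\]
each of which converges to $\mu$ when its coordinate is small. We call a
triple of series \emph{consistent} if it arises in this way from some
$\mu\in\GCor_2$.

Let $R$ be the ring spanned by the monomials
$\uz_0^{d_0}\uz_1^{d_1}\uz_2^{d_2}$ with $d_i\in\Lambda$. Such a monomial lies
in $\GCor_2$, with $f(w)=\uw^{d_2}(1-\uw)^{d_0}$. Its three expansions are the
binomial series given by $z_0=z_1-z_2$, by $z_1=z_2+z_0$ and by
$z_0=-(z_2-z_1)$. Since absolutely convergent series may be multiplied term by
term, we have:

\begin{lem}\label{module}
The product of a consistent triple with the three expansions of an element of
$R$ is consistent.
\end{lem}

\subsection{The axioms}
Let $H$ be a finite-dimensional real vector space with a non-degenerate
symmetric bilinear form $(-,-)$. Consider a complex vector space
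$\Om=\bigoplus_{\al\in H,\,d\in\R^2}\Om^\al_d$, a non-zero vector
$\va\in\Om^0_0$, and a bilinear map which assigns to $a,b\in\Om$ a formal sum
$\hY(a,\uz)b$ of powers $\uz^e$ ($e\in\R^2$) with coefficients in $\Om$. We
call $\al$ the \emph{charge} and $d$ the \emph{weight}, and set
$\Om^\al=\bigoplus_d\Om^\al_d$ and $\Om^\vee=\bigoplus_{\al,d}(\Om^\al_d)^*$.
These data form a \emph{generalized full vertex algebra} if the following
conditions hold.
\begin{enumerate}
\item[GFV1)] $z^{(\al,\be)}\hY(a,\uz)b\in\Om((\uz))$ for $a\in\Om^\al$ and
$b\in\Om^\be$.
\item[GFV2)] If $\Om^\al_{t,\td}\neq0$, then $t-\td+(\al,\al)/2\in\Z$.
\item[GFV3)] $\hY(a,\uz)\va$ lies in $\Om[[z,\z]]$ and has constant term $a$.
\item[GFV4)] $\hY(\va,\uz)=\id$.
\item[GFV5)] For $a_i\in\Om^{\al_i}$ and $u\in\Om^\vee$, the following triple
is consistent:
\begin{align*}
(z_1-z_2)^{(\al_1,\al_2)}z_1^{(\al_1,\al_3)}z_2^{(\al_2,\al_3)}\,
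&u(\hY(a_1,\uz_1)\hY(a_2,\uz_2)a_3),\\
z_0^{(\al_1,\al_2)}(z_2+z_0)^{(\al_1,\al_3)}z_2^{(\al_2,\al_3)}\,
&u(\hY(\hY(a_1,\uz_0)a_2,\uz_2)a_3),\\
(z_2-z_1)^{(\al_1,\al_2)}z_1^{(\al_1,\al_3)}z_2^{(\al_2,\al_3)}\,
&u(\hY(a_2,\uz_2)\hY(a_1,\uz_1)a_3).
\end{align*}
\item[GFV6)] For $a\in\Om^\al_d$ and $b\in\Om^\be_{d'}$, the coefficient of
$\uz^e$ in $\hY(a,\uz)b$ lies in $\Om^{\al+\be}_{d+d'+e}$.
\item[GFV7)] For each $\al$, the weights of $\Om^\al$ are bounded below.
\end{enumerate}
If only (GFV6) and (GFV7) are assumed, we call $(\Om,H)$ a \emph{pre-algebra}.
In a pre-algebra, the support of each $\hY(a,\uz)b$ is bounded below.

A \emph{full vertex algebra} $(F,Y,\va)$ is defined by the first six
conditions with $H=0$. They are then called (FV1)--(FV6).

\subsection{Ward identities}
Let $Dv$ and $\D v$ be the coefficients of $z$ and $\z$ in $Y(v,\uz)\va$. A
vector $v$ is \emph{chiral} if $\D v=0$, and \emph{anti-chiral} if $Dv=0$.

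\begin{lem}\label{ward}
Let $v$ be a homogeneous chiral vector in a full vertex algebra $F$. Then
$Y(v,\uz)$ has the form $\sum_{n\in\Z}v(n)z^{-n-1}$, and for $A\in F$ and
$n\in\Z$,
\begin{align}
[v(n),Y(A,\uz)]&=\sum_{j\geq0}\binom nj z^{n-j}\,Y(v(j)A,\uz),\label{W1}\\
Y(v(n)A,\uz)&=\sum_{j\geq0}\binom nj
\Bigl((-z)^jv(n-j)Y(A,\uz)-(-z)^{n-j}Y(A,\uz)v(j)\Bigr).\label{W2}
\end{align}
The same holds for an anti-chiral vector, with $\z$ in place of $z$.
\end{lem}

\begin{proof}
Take homogeneous $A,B\in F$ and $u\in F^\vee$. By (FV1) and (FV6),
$u(Y(v,\uz)B)=Cz^t\z^{\td}$ with $C\in\C$ and $t-\td\in\Z$. Then (FV4) and
(FV5) for $(v,\va,B)$ give
\[
u(Y(Y(v,\uz_0)\va,\uz_2)B)=C(z_2+z_0)^t(\z_2+\z_0)^{\td}.
\]
The coefficient of $\z_0$ shows that $C\td=0$, which is the first assertion.

Let $\mu$ be the function given by (FV5) for $(v,A,B)$, and fix $z_2\neq0$.
Near $z_1=\infty,z_2,0$, it equals a Laurent series in $z_1^{-1},z_0,z_1$,
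respectively, with finite principal part. Being real analytic on the connected
set $\C\setminus\{0,z_2\}$, it is holomorphic there, and hence rational in
$z_1$. The residue theorem for $z_1^n\mu\,dz_1$ and for $z_0^n\mu\,dz_1$ gives
\eqref{W1} and \eqref{W2}. The anti-chiral case is symmetric.
\end{proof}

\subsection{Full $\cH$-vertex algebra and its vacuum space}\label{sec_vac}
Let $P(H)$ be the set of projections of $H$ whose image and kernel are
orthogonal. For $p\in P(H)$, set $\p=1-p$, $H_l=pH$, $H_r=\p H$ and
\begin{gather*}
\la\al,\be\ra=(p\al,\be)-(\p\al,\be),\\
q(\al,\be)=\bigl(\la p\al,\be\ra,\la\p\al,\be\ra\bigr)\in\R^2,\qquad
q(\al)=\tfrac12q(\al,\al).
\end{gather*}
The form $\la-,-\ra$ is symmetric and non-degenerate. (In \cite{M1}, the forms
$(-,-)$ and $\la-,-\ra$ are written $(-,-)_{\mathrm{lat}}$ and $(-,-)_p$.)
Note that
\begin{align}
\uz^{q(\al,\be)}=z^{(\al,\be)}(z\z)^{\la\p\al,\be\ra}.\label{eq_q}
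\end{align}

Let $M$ be the complex polynomial algebra in symbols $h(-n)$, $n\geq1$, which
are linear in $h\in H$. We give $h(-n)$ the weight $(n,0)$ if $h\in H_l$ and
$(0,n)$ if $h\in H_r$. For $n\geq0$, let $h(n)$ be the derivation of $M$
determined by
\begin{align}
[h(m),h'(n)]=m\la h,h'\ra\delta_{m+n,0}.\label{eq_heis}
\end{align}
The Heisenberg algebra $M_{H,p}$ is $M$ with its usual vertex operators. These
are the normally ordered products of derivatives of the currents
$\sum_nh(n)z^{-n-1}$ ($h\in H_l$) and $\sum_nh(n)\z^{-n-1}$ ($h\in H_r$). In
other words, they are defined from $Y(1,\uz)=\id$ by the recursion \eqref{W2}
with $n<0$. We identify $h$ with $h(-1)\in M$.

Let $F$ be a full vertex algebra which contains $M_{H,p}$ as a graded
subalgebra. Lemma \ref{ward} defines operators $h(n)$ on $F$, and \eqref{W1}
with $A=h'$ shows that they satisfy \eqref{eq_heis}. Let $F^\al$ be the
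subspace on which $h(0)=\la h,\al\ra$ for all $h\in H$. The triple $(F,H,p)$
is a \emph{full $\cH$-vertex algebra} if
\begin{enumerate}
\item[FH1)] $F=\bigoplus_{\al\in H}F^\al$;
\item[FH2)] for each $\al$, the weights of $F^\al$ are bounded below.
\end{enumerate}
Its \emph{vacuum space} $\Om=\Om_{F,H}$ is the common kernel of the $h(n)$
with $n\geq1$, graded by $\Om^\al_d=\Om\cap F^\al\cap F_{d+q(\al)}$.

We use the following form of the Stone--von Neumann theorem
\cite[Theorem 1.7.3]{FLM}. Suppose that operators $h(n)$ ($n\neq0$) of degree
$-n$ satisfy \eqref{eq_heis} on a $\Z$-graded space $W$ whose degrees are
bounded below, and let $W'$ be the common kernel of those with $n\geq1$. Then
the natural map $M\otimes W'\rightarrow W$ is bijective.

Applying this to each part of $F^\al$ on which $t+\td$ is fixed modulo $\Z$,
we get $F=M\otimes\Om$. Let $\pi:M\otimes\Om\rightarrow\Om$ take the constant
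term in $M$. It preserves charge and weight as a map from $F$ to $F$, and
$\pi h(-n)=0$ for $n\geq1$. We define $\hY$ by
\begin{align}
\pi Y(a,\uz)b=\uz^{q(\al,\be)}\,\hY(a,\uz)b\qquad
(a\in\Om^\al,\ b\in\Om^\be).\label{eq_hY}
\end{align}
Then $\Om$ is a pre-algebra. Indeed, $\va\in\Om^0_0$ by (FV3), and (GFV7)
follows from (FH2). Charges add by \eqref{W1} with $n=0$, so (GFV6) follows
from (FV6) and $q(\al+\be)=q(\al)+q(\be)+q(\al,\be)$.

\subsection{Morphisms}
A homomorphism is a linear map which preserves the weights, the vector $\va$
and the vertex operator.\footnote{In \cite{M1}, preservation of the weights is
written out only for generalized algebras, but it is needed on both sides for
the vacuum space to be a functor. The convention $\va\neq0$ is also implicit
there.}
A morphism $(F,H,p)\rightarrow(F',H',p')$ of full $\cH$-vertex algebras is a
homomorphism $\phi$ with $\phi(H)=H'$. A morphism $(\Om,H)\rightarrow(\Om',H')$
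of generalized full vertex algebras is a pair $(\psi,\si)$ of a homomorphism
$\psi$ and a bijective isometry $\si:H\rightarrow H'$ such that
$\psi(\Om^\al)\subset(\Om')^{\si\al}$. If charge structures $p,p'$ are given,
we also require $\si p=p'\si$.

\section{Vertex operators on coherent states}\label{sec_coh}

In this section, we fix a pre-algebra $(\Om,H)$ and $p\in P(H)$. We define a
vertex operator on $M\otimes\Om$ and determine when it satisfies each axiom.

\subsection{Coherent states}
Set $F_{\Om,p}=M\otimes\Om$, where $M_e\otimes\Om^\al_d$ has the weight
$e+d+q(\al)$. We omit the sign $\otimes$, so that $\Om\subset F_{\Om,p}$, and
define $\pi$ as above. For $n\neq0$, the operator $h(n)$ acts on the factor
$M$, while $h(0)$ acts on $M\otimes\Om^\al$ by $\la h,\al\ra$.

Fix a basis of $H$ which consists of bases of $H_l$ and $H_r$. Consider a
sequence $\xi=(\xi_0,\xi_1,\dots)$, where $\xi_0=\al\in H$ and the $\xi_n$
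with $n\geq1$ are vectors whose coordinates are independent indeterminates.
Set
\[
E(\xi)=\exp\Bigl(\sum_{n\geq1}\frac{\xi_n(-n)}{n}\Bigr).
\]
Identities which involve $\xi$ are read coefficientwise in the indeterminates.
The coefficients of $E(\xi)$ form a basis of $M$. For $a\in\Om^\al$,
\eqref{eq_heis} gives
\begin{align}
h(n)E(\xi)a=\la h,\xi_n\ra E(\xi)a\qquad(n\geq0).\label{eq_eigen}
\end{align}

To treat both chiralities together, put $Z^n=z^np+\z^n\p$ for $n\in\Z$. These
operators are self-adjoint for $\la-,-\ra$. Define the \emph{translation}
$T_z\xi$ by
\[
(T_z\xi)_n=\sum_{m=0}^n\binom nm Z^{n-m}\xi_m.
\]
It is additive in $\xi$ and fixes $\xi_0$, and the binomial theorem gives
$T_zT_w=T_{z+w}$.

We give the coordinates of $p\xi_n$ and $\p\xi_n$ the degrees $(n,0)$ and
$(0,n)$, and $z$ and $\z$ the degrees $(1,0)$ and $(0,1)$. Translation
respects these degrees. Thus, for a second sequence $\eta$, the component of
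$E(T_z\xi+\eta)$ in $M_e$ is a homogeneous polynomial of degree $e$. The same
holds for any sum of translated sequences.

\subsection{The kernel}
Write $\log(1+x-y)=\sum_{m,n\geq0}c_{m,n}x^my^n$. Since the left-hand side is
$\log(1+x)-\sum_{n\geq1}y^n(1+x)^{-n}/n$, we have $c_{0,0}=0$ and
\begin{align}
c_{m,0}=-\frac{(-1)^m}{m}\quad(m\geq1),\qquad
c_{m,n}=-\frac1n\binom{-n}{m}\quad(n\geq1).\label{eq_c}
\end{align}
For sequences with $\xi_0=\al$ and $\eta_0=\be$, set
\begin{align*}
K(\xi,\eta;\uz)&=\uz^{q(\al,\be)}
\exp\Bigl(\sum_{m,n\geq0}c_{m,n}\la\xi_m,Z^{-m-n}\eta_n\ra\Bigr),\\
k(\xi,\eta;\uz)&=z^{-(\al,\be)}K(\xi,\eta;\uz).
\end{align*}
Physically, $\xi$ and $\eta$ are the multipole moments of two charge
distributions around $z$ and $0$, and $-\log K$ is their Coulomb energy.

\begin{lem}\label{kernel}
\leavevmode
\begin{enumerate}
\item In each of the arguments $\xi$ and $\eta$, $K$ takes sums to products.
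\item $K(T_w\xi,\eta;\uz)=K(\xi,\eta;\uz+\uw)$ and
$K(\xi,T_w\eta;\uz)=K(\xi,\eta;\uz-\uw)$.
\item $K$ is homogeneous of degree $q(\al,\be)$. Each coefficient of $k$ is a
multiple of some $\uz^d$ with $d\in\Lambda$, and
$k(\eta,\xi;\uz)=k(\xi,\eta;-\uz)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because the exponents are bilinear. (3) follows from \eqref{eq_q}
and $c_{n,m}=(-1)^{m+n}c_{m,n}$.

In (2), the contributions of $H_l$ and $H_r$ separate, so we may assume that
$p=\id$. The sum in the exponential is then obtained from $\log(1+(x-y)/z)$ by
the linear substitution $x^my^n\mapsto\la\xi_m,\eta_n\ra$. Replacing $\xi$ by
$T_w\xi$ amounts to replacing $x$ by $x+w$, and
\[
\log\Bigl(1+\frac{x+w-y}{z}\Bigr)
=\log\Bigl(1+\frac wz\Bigr)+\log\Bigl(1+\frac{x-y}{z+w}\Bigr).
\]
The first term on the right turns $z^{\la\al,\be\ra}$ into
$(z+w)^{\la\al,\be\ra}$, which proves the first identity. Replacing $y$ by
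$y+w$ gives the same computation with $-w$.
\end{proof}

\subsection{Comparison of the axioms}
Define a vertex operator on $F_{\Om,p}$ by
\begin{align}
Y(E(\xi)a,\uz)\,E(\eta)b=K(\xi,\eta;\uz)\,E(T_z\xi+\eta)\,\hY(a,\uz)b,
\label{eq_main}
\end{align}
where $a\in\Om^\al$, $b\in\Om^\be$, $\xi_0=\al$ and $\eta_0=\be$. By Lemma
\ref{kernel} (3), the coefficient of a monomial in $\xi,\eta$ on the right is
a finite sum of terms
\begin{align}
\uz^d f\otimes z^{(\al,\be)}\hY(a,\uz)b,\qquad d\in\Lambda,\ f\in M[[z,\z]].
\label{eq_term}
\end{align}
These are defined because the support of $\hY(a,\uz)b$ is bounded below.
Setting the indeterminates to zero and applying $\pi$, we see that $Y$ and
$\hY$ are related by \eqref{eq_hY}.

\begin{prop}\label{axioms}
$F_{\Om,p}$ satisfies \textup{(FV6)}. For each $i=1,\dots,5$, it satisfies
\textup{(FV$i$)} if and only if $\Om$ satisfies \textup{(GFV$i$)}.
\end{prop}

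\begin{proof}
Let $a\in\Om^\al_d$ and $b\in\Om^\be_{d'}$. The three factors on the right of
\eqref{eq_main} contribute degrees $q(\al,\be)$, $e'$, $e''$ to a monomial of
degree $e=q(\al,\be)+e'+e''$. Its coefficient therefore has the weight
\[
e'+(d+d'+e'')+q(\al+\be)=e+(d+q(\al))+(d'+q(\be)).
\]
In $E(\xi)$ and $E(\eta)$, the weight of a coefficient is the degree of its
monomial. Hence this is (FV6).

The case $i=2$ holds because $M$ has weights in $\Z^2$ and the two coordinates
of $q(\al)$ differ by $(\al,\al)/2$. For $i=1,3,4$, (FV$i$) implies (GFV$i$)
by \eqref{eq_hY} and \eqref{eq_q}. The converses follow from \eqref{eq_term}
and from the following special cases of \eqref{eq_main}:
\begin{align}
Y(E(\xi)a,\uz)\va=E(T_z\xi)\hY(a,\uz)\va,\qquad
Y(\va,\uz)E(\eta)b=E(\eta)\hY(\va,\uz)b.\label{eq_unit}
\end{align}

We turn to $i=5$. For $j=1,2,3$, let $A_j=E(\xi^j)a_j$ with
$a_j\in\Om^{\al_j}$ and $\xi^j_0=\al_j$. Write
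$K_{ij}(\uz)=K(\xi^i,\xi^j;\uz)$, define $k_{ij}$ likewise, and set
$\zeta=T_{z_1}\xi^1+T_{z_2}\xi^2+\xi^3$. By Lemma \ref{kernel} (1) and (2),
\begin{align*}
K(\xi^1,T_{z_2}\xi^2+\xi^3;\uz_1)&=K_{12}(\uz_1-\uz_2)K_{13}(\uz_1),\\
K(T_{z_0}\xi^1+\xi^2,\xi^3;\uz_2)&=K_{13}(\uz_2+\uz_0)K_{23}(\uz_2).
\end{align*}
Moreover, $T_{z_2}(T_{z_0}\xi^1+\xi^2)+\xi^3=\zeta$ for $z_1=z_2+z_0$. Hence,
applying \eqref{eq_main} twice, we obtain
\begin{align}
\begin{split}
&Y(A_1,\uz_1)Y(A_2,\uz_2)A_3\\
&\qquad=K_{12}(\uz_1-\uz_2)K_{13}(\uz_1)K_{23}(\uz_2)\,E(\zeta)\,
\hY(a_1,\uz_1)\hY(a_2,\uz_2)a_3,\\
&Y(Y(A_1,\uz_0)A_2,\uz_2)A_3\\
&\qquad=K_{12}(\uz_0)K_{13}(\uz_2+\uz_0)K_{23}(\uz_2)\,E(\zeta)\,
\hY(\hY(a_1,\uz_0)a_2,\uz_2)a_3,\\
&Y(A_2,\uz_2)Y(A_1,\uz_1)A_3\\
&\qquad=K_{21}(\uz_2-\uz_1)K_{13}(\uz_1)K_{23}(\uz_2)\,E(\zeta)\,
\hY(a_2,\uz_2)\hY(a_1,\uz_1)a_3.
\end{split}\label{eq_three}
\end{align}

Every coefficient in this computation is a finite sum. First, the
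substitutions into \eqref{eq_main} preserve degrees, and there are only
finitely many monomials of each degree. Second, fix a monomial in the $\xi^j$.
In each factor, the exponents of the inner variable ($\uz_2,\uz_0,\uz_1$,
respectively) are bounded below, and for each of them the exponents of the
outer variable are bounded below. In all factors but the last, the exponents
of each variable lie in one coset of $\Z^2$. Products of such series are
defined and associative.

Now apply $\lambda\otimes u$ to \eqref{eq_three}, where
$\lambda\in M^\vee=\bigoplus_eM_e^*$ and $u\in\Om^\vee$. We have
$K_{ij}(\uz)=z^{(\al_i,\al_j)}k_{ij}(\uz)$ and $k_{21}(\uz)=k_{12}(-\uz)$. So
the result is the triple in (GFV5), multiplied by the three expansions of
\[
\Phi=\lambda(E(\zeta))\,k_{12}(\uz_0)\,k_{13}(\uz_1)\,k_{23}(\uz_2).
\]
Since $\lambda(E(\zeta))$ is a polynomial, each coefficient of $\Phi$ lies in
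$R$.

Assume (GFV5). By Lemma \ref{module}, (FV5) holds for the functionals
$\lambda\otimes u$. These suffice. Indeed, \eqref{eq_three} takes values in
$M\otimes\Om^\al$ with $\al=\al_1+\al_2+\al_3$. By (GFV7), each weight space
of $M\otimes\Om^\al$ is a finite sum of spaces $M_e\otimes\Om^\al_d$, and
$\dim M_e<\infty$. Hence its dual is spanned by the $\lambda\otimes u$.

Conversely, assume (FV5). Let $\lambda$ take the constant term, and set the
indeterminates to zero. Then $\lambda\otimes u\in F_{\Om,p}^\vee$, and
\[
\Phi=(z_0\z_0)^{\la\p\al_1,\al_2\ra}(z_1\z_1)^{\la\p\al_1,\al_3\ra}
(z_2\z_2)^{\la\p\al_2,\al_3\ra}
\]
is a unit of $R$. Lemma \ref{module}, applied to $\Phi^{-1}$, gives (GFV5).
\end{proof}

\section{Equivalence of categories}\label{sec_cat}

In this section, we show that \eqref{eq_main} holds in every full $\cH$-vertex
algebra, and prove parts (1)--(3) of Theorem \ref{main}.

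\subsection{From full $\cH$-vertex algebra to generalized full vertex algebra}

\begin{prop}\label{rigid}
Let $(F,H,p)$ be a full $\cH$-vertex algebra and $\Om=\Om_{F,H}$ the
pre-algebra of Section \ref{sec_vac}. Then the vertex operator of
$F=M\otimes\Om$ is given by \eqref{eq_main}. That is, $F=F_{\Om,p}$.
\end{prop}

\begin{proof}
Put $X=Y(E(\xi)a,\uz)$, $W=XE(\eta)b$ and $\zeta=T_z\xi+\eta$. By \eqref{W1}
and \eqref{eq_eigen},
\begin{align}
[h(n),X]=\sum_{m\geq0}\binom nm\la\xi_m,Z^{n-m}h\ra\,X\qquad
(h\in H,\ n\in\Z).\label{eq_comm}
\end{align}
For $n\geq1$, this gives $h(n)W=\la h,\zeta_n\ra W$. Hence $E(-\zeta)W$ is
killed by all $h(n)$ with $n\geq1$. It therefore equals its image under $\pi$,
which is $\pi W$. Thus
\[
W=E(\zeta)\,\pi W.
\]
Next, use \eqref{eq_comm} for $-n$, together with $\pi h(-n)=0$ and
\eqref{eq_c}. We get
$\pi Xh(-n)=n\sum_mc_{m,n}\la\xi_m,Z^{-m-n}h\ra\,\pi X$ for $n\geq1$, and so
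\[
\pi W=\exp\Bigl(\sum_{m\geq0,\,n\geq1}
c_{m,n}\la\xi_m,Z^{-m-n}\eta_n\ra\Bigr)\,\pi Xb.
\]
Finally, apply \eqref{W2} with $n=-m<0$ to $b$, and then apply $\pi$. Only the
term with $h(0)$ survives, so that
$\pi Y(h(-m)A,\uz)b=m\,c_{m,0}\la h,Z^{-m}\be\ra\,\pi Y(A,\uz)b$ for any
$A\in F$. Hence
\[
\pi Xb=\exp\Bigl(\sum_{m\geq1}c_{m,0}\la\xi_m,Z^{-m}\be\ra\Bigr)\,
\pi Y(a,\uz)b.
\]
These three equations and \eqref{eq_hY} give \eqref{eq_main}.
\end{proof}

Since $F$ satisfies (FV1)--(FV5), Proposition \ref{axioms} now shows that
$\Om_{F,H}$ satisfies (GFV1)--(GFV5). This proves Theorem \ref{main} (1).

\subsection{From generalized full vertex algebra to full $\cH$-vertex algebra}
\label{sec_back}
Let $(\Om,H)$ be a generalized full vertex algebra and $p\in P(H)$. By
Proposition \ref{axioms}, $F_{\Om,p}$ is a full vertex algebra. Put $a=\va$ in
\eqref{eq_main}, set $\xi_n=0$ for $n\geq2$, and take the part linear in
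$\xi_1$. For $h\in H_l$, this gives
\[
Y(h(-1)\va,\uz)E(\eta)b
=\Bigl(\sum_{n\geq0}\la h,\eta_n\ra z^{-n-1}
+\sum_{n\geq1}h(-n)z^{n-1}\Bigr)E(\eta)b,
\]
and likewise for $h\in H_r$ with $\z$. By \eqref{eq_eigen}, the modes of
$h(-1)\va$ are the given operators $h(n)$. In particular, $h(-1)\va$ is chiral
or anti-chiral, and \eqref{W2} shows that $M\otimes\va$ is a subalgebra
isomorphic to $M_{H,p}$. Condition (FH1) holds by definition, and (FH2) holds
by (GFV7). This proves Theorem \ref{main} (2).

A polynomial whose partial derivatives vanish is constant. Hence the vacuum
space of $F_{\Om,p}$ is $\Om$, and by \eqref{eq_hY} it carries the original
$\hY$.

\begin{rem}
Our two constructions coincide with those of \cite{M1}. Set
\[
E^\pm(\al,\uz)=\exp\Bigl(\mp\sum_{n\geq1}\frac{(Z^{\mp n}\al)(\pm n)}{n}\Bigr).
\]
For $\xi=(\al,0,0,\dots)$, formula \eqref{eq_main} says that
\[
Y(a,\uz)=\uz^{q(\al,\be)}E^-(\al,\uz)E^+(\al,\uz)\otimes\hY(a,\uz)
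\quad\text{on }M\otimes\Om^\be.
\]
Solved for $\hY$, this is the definition in \cite[Section 5.1]{M1}. Together
with the recursion \eqref{W2}, it is also the definition of the vertex
operator of the algebra $G_{H,p}\otimes_{\Delta H}\Om$ in
\cite[Section 4.6]{M1}.
\end{rem}

\subsection{Correspondence of morphisms}
Let $(F,H,p)$ and $(F',H',p')$ be full $\cH$-vertex algebras with vacuum
spaces $\Om$ and $\Om'$. Let $\phi:F\rightarrow F'$ be a morphism, and put
$\si=\phi|_H$. Since $\phi$ preserves weights, $\si p=p'\si$. Since
$h(1)h'=\la h,h'\ra\va$, the surjection $\si$ preserves $\la-,-\ra$. It is
therefore a bijective isometry for $(-,-)$. From $\phi\,h(n)=(\si h)(n)\,\phi$,
we see that $\psi=\phi|_\Om$ maps $\Om^\al_d$ to $(\Om')^{\si\al}_d$, and that
\begin{align}
\phi(E(\xi)a)=E(\si\xi)\psi(a).\label{eq_mor}
\end{align}
In particular, $\phi$ commutes with $\pi$. By \eqref{eq_hY}, $(\psi,\si)$ is a
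morphism $(\Om,H,p)\rightarrow(\Om',H',p')$. Thus the vacuum space is a
functor, and it is faithful by \eqref{eq_mor}.

Conversely, given a morphism $(\psi,\si)$, define $\phi$ by \eqref{eq_mor}. It
preserves the weights and $\va$, and restricts to $\psi$ on $\Om$ and to $\si$
on $H$. The map $\si$ commutes with $T_z$ and preserves $K$. Since
\eqref{eq_main} holds in both $F$ and $F'$, $\phi$ preserves the vertex
operator. So the functor is full.

By Section \ref{sec_back}, every $(\Om,H,p)$ is the image of $F_{\Om,p}$.
Hence the functor is an equivalence with quasi-inverse
$(\Om,H,p)\mapsto F_{\Om,p}$. This proves Theorem \ref{main} (3).

\section{Current-current deformation}\label{sec_deform}

In this section, we let the charge structure vary.

\subsection{The double coset}
Let $(F,H,p)$ be a full $\cH$-vertex algebra and $\Om=\Om_{F,H}$. By Theorem
\ref{main} (3), the isomorphisms $F_{\Om,p'}\rightarrow F_{\Om,p''}$
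correspond to the automorphisms $(\psi,\si)$ of $(\Om,H)$ with
$\si p'\si^{-1}=p''$. So one exists exactly when $p'$ and $p''$ are conjugate
under $D_{F,H}$. An isometry commutes with $p$ if and only if it preserves
$H_l$ and $H_r$. Hence the $O(H)$-orbit of $p$ is $O(H)/(O(H_l)\times O(H_r))$,
and the $D_{F,H}$-orbits in it are the double cosets. This proves part (4) and
completes the proof of Theorem \ref{main}.\qed

\begin{rem}
For $\si\in O(H)$, the map $E(\xi)a\mapsto E(\si\xi)a$ identifies the fixed
vector space $F=M\otimes\Om$ with $F_{\Om,\si p\si^{-1}}$. On this space, the
deformed vertex operator is again \eqref{eq_main}, with $\xi_0=\si^{-1}\al$
and $\eta_0=\si^{-1}\be$ in place of $\al$ and $\be$. This is the rotation of
charges described in \cite{FR}.
\end{rem}

\subsection{Energy-momentum tensor}
We finally recover the supplements on conformal structures in
\cite[Theorem 4.14 and Corollary 5.5]{M1}. In a full or generalized full
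vertex algebra, define $D$ and $\D$ as before, and let $\om(n)$ be the
coefficient of $z^{-n-1}$ in the vertex operator of $\om$. An
\emph{energy-momentum tensor} is a pair $(\om,\bar\om)$ of vectors of charge
$0$ and weights $(2,0)$, $(0,2)$ such that
\begin{enumerate}
\item $\D\om=0$, $\om(0)=D$, and $\om(1)$ acts by $t$ on vectors of weight
$(t,\td)$;
\item $\om(3)\om\in\C\va$, and $\om(n)\om=0$ for $n=2$ and $n\geq4$;
\item $\bar\om$ satisfies the conjugate conditions.
\end{enumerate}
In a full $\cH$-vertex algebra, no condition is put on the $H$-charge of the
pair. We call it \emph{compatible} if $\om(n)H_l=0$ for $n\geq2$, and
similarly for $\bar\om$ and $H_r$.

Let $\om_l=\frac12\sum_ie_i(-1)^2\va$, where $\{e_i\}$ is an orthonormal basis
of $H_l\otimes\C$ for $\la-,-\ra$, and define $\om_r$ in the same way from
$H_r$.

\begin{prop}\label{conformal}
Let $(\Om,H)$ be a generalized full vertex algebra and $p\in P(H)$. The map
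$(\nu,\bar\nu)\mapsto(\om_l+\nu,\om_r+\bar\nu)$ is a bijection from the
energy-momentum tensors of $\Om$ to the compatible energy-momentum tensors of
$F=F_{\Om,p}$.
\end{prop}

\begin{proof}
By symmetry, we consider only the chiral half. By \eqref{W2}, $\om_l(n+1)$ is
the normally ordered sum $\frac12\sum_{i,m}:\!e_i(m)e_i(n-m)\!:$. Thus
$\om_l(1)$ acts on $M_e\otimes\Om^\al$ by the first coordinate of $e+q(\al)$.
For $n\geq2$, we have $\om_l(n)H_l=0$ and
$\om_l(n)\om_l=\frac12\delta_{n,3}(\dim H_l)\va$. Furthermore,
\[
\om_l(0)E(\xi)a=\sum_{n\geq1}(p\xi_{n-1})(-n)\,E(\xi)a,
\]
which is the coefficient of $z$ in $E(T_z\xi)a$. Hence
$D_F=\om_l(0)+\id\otimes D_\Om$ by \eqref{eq_unit}.

Let $\nu\in\Om^0_{2,0}$ and $\om=\om_l+\nu$. By \eqref{eq_main},
$Y(\nu,\uz)=\id\otimes\hY(\nu,\uz)$, so that $\D_F\om=\D_\Om\nu$. For
$n\geq0$, $\nu(n)$ kills $M\otimes\va$ and $\om_l(n)$ kills $\nu$, so that
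$\om(n)\om=\om_l(n)\om_l+\nu(n)\nu$. It follows that $\om$ satisfies (1) and
(2) in $F$ if and only if $\nu$ satisfies them in $\Om$, and that
$\om(n)H_l=0$ for $n\geq2$.

It remains to show that $\nu=\om-\om_l$ lies in $\Om^0$ for any compatible
$\om$. The vector $\nu$ is chiral, and the first paragraph gives
$\nu(j)H_l=0$ for $j\geq0$. By \eqref{W1} with $n=-1$,
\[
Y(h,\uz)\nu=\nu(-1)Y(h,\uz)\va
-\sum_{j\geq0}(-1)^jz^{-1-j}Y(\nu(j)h,\uz)\va.
\]
The right-hand side has no negative powers of $\z$, and for $h\in H_l$ it has
no negative powers of $z$. Hence $h(n)\nu=0$ for all $h\in H$ and $n\geq0$.
\end{proof}

In particular, if $F$ has a compatible energy-momentum tensor, then so has
every member of its current-current deformation.

\end{document}
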